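# Single-Shot and Second-Order Limits of Multiparty Secret Key Agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group of parties holding correlated data talk over a public channel in order to agree on a secret key. How long can the key be? We show that, for every joint distribution, the answer is essentially a quantile of one random variable: the smallest of the information densities attached to the partitions of the group. The gap between our bounds does not depend on the distribution or the alphabets, and the protocol uses one message per party. This gives the secret key capacity of general multiparty sources and, for every IID source, the key length up to $O(\log n)$. We then allow helpers, and a party who controls the input of a channel. For these models we prove a strong converse in all cases, and find the second-order term under a regularity condition that holds for almost every source. For channels, the capacity-achieving method of source emulation can be strictly suboptimal in the second order.

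## I. Introduction

Parties $1,\dots,m$ observe correlated random variables $X_1,\dots,X_m$. They wish to agree on random bits that are hidden from an eavesdropper who hears all their communication. How many bits can they obtain when an error $\varepsilon$ is allowed?

For independent and identically distributed (IID) observations, the best rate was found by Maurer [1] and Ahlswede and Csiszár [2] when $m=2$. Csiszár and Narayan found it for any number of parties, some of whom may be helpers that do not need the key [3], and for correlation created by a channel [4]. For two parties, Hayashi, Tyagi and Watanabe [5] obtained matching single-shot bounds, the capacity of general sources, and the second-order term. To our knowledge, these three questions have remained open for $m\ge3$. We settle all three when there are no helpers. We also find the second-order term for almost every source with helpers, and for regular channels.

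We build on the idea behind the two-party data exchange theorem of Tyagi, Viswanath and Watanabe [6]. They showed that the duality between data exchange and secret keys can be applied to individual realizations, and that a protocol can fit its communication to the realization it meets. They used bounds on keys to bound the cost of data exchange. We go in the opposite direction. Our converse turns any key into a rate allocation for exchanging the realized data, and our protocols find an optimal allocation although no party knows the densities that define it.

*Related work.* The closest multiparty results are the recursive data exchange protocol of Tyagi and Watanabe [7], which yields keys within $O(\sqrt{n\log n})$ bits of optimal, and its variant [8], which attains the second-order term of the communication for omniscience. These protocols treat long sequences over fixed alphabets, without helpers. Privacy amplification applied to [8] is a natural alternative route to the direct half of Theorem 10, with a larger remainder. The hypothesis testing converse of [9] treats one partition at a time, and Example 1 shows that the partitions must be treated jointly. Strong converses for sources appear in [9] without helpers, and in [10] with helpers and vanishing leakage. The latter paper also applies fractional partitions to individual realizations. Ordinary partitions determine the capacity when there are no helpers [11], and [12] determines when they suffice with helpers. Alphabet-free bounds for two parties and variable-length keys are in [13].

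Several ingredients are borrowed. The combinatorial part of our first protocol is the greedy algorithm for Dilworth truncation, used in [14], [15] to compute omniscience rates from known entropies. Hiding a value among decoys recalls [16]. Our second protocol uses the incremental hashing of [5], [6], and the observation in [5] that acknowledgments leak only a stopping time. Reacting to the fluctuations seen earlier in a block appears in [17], [18].

*Organization.* Section II defines the problem and Section III summarizes the results. Sections IV and V give the single-shot protocol and converse. Sections VI and VII contain the asymptotic results, with one proof deferred to the Appendix. Section VIII lists what remains open.

## II. Problem formulation

Let $\mathcal M=\{1,\dots,m\}$. The parties in $A\subseteq\mathcal M$, $|A|\ge2$, seek the key, and the others are *helpers*. Alphabets are finite and logarithms are to base 2.

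In the *source model*, party $j$ observes $X_j$, where $X=(X_1,\dots,X_m)$ has a known pmf $P$. It also has finite-valued private coins $U_j$, independent of everything else. The parties broadcast finitely many messages $F=(F_1,F_2,\dots)$ in round-robin order. Each message, possibly empty, is a function of the speaker's observation, its coins and the earlier messages. Public coins are obtained by broadcasting private ones. Each $i\in A$ then computes $K_i\in\{0,1\}^k$ from $(X_i,U_i,F)$.

**Definition 1.** The outputs form an *$\varepsilon$-secret key* ($\varepsilon$-SK) of length $k$ if
$$\tfrac12\big\|P_{K_AF}-P_{\rm unif}\times P_F\big\|_1\le\varepsilon,$$
where under $P_{\rm unif}$ the $K_i$ are equal and uniform. The largest such $k$ is $S_\varepsilon$.

In the *channel model*, a memoryless channel $W(x|s)$ is used $n$ times, with public discussion between and after the uses. At time $t$, party $m$ picks the input $s_t$ using all it has seen, and party $j$ observes the $j$th component of the output. We write $X(t)$ for this output and include $s_t$ in its $m$th component. An IID source is the case of a single input letter. We write $S_\varepsilon(n)$ for the largest key length.

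Since $|A|\ge2$, we may label the parties so that $1\in A$.

## III. Summary of results

For random variables $Y,Z$, let $h(Y|Z)=-\log P_{Y|Z}(Y|Z)$. For sets of parties, write $h(B)=h(X_B)$ and $h(B|T)=h(X_B|X_T)$. For a vector $R$, write $R(B)=\sum_{j\in B}R_j$.

Let $\mathcal B$ be the family of nonempty $B\subseteq\mathcal M$ with $A\not\subseteq B$. Let $\Lambda$ be the polytope of *fractional partitions*, the vectors $(\lambda_B\ge0)_{B\in\mathcal B}$ with $\sum_{B\ni j}\lambda_B=1$ for all $j$. Define
$$i_\lambda=h(\mathcal M)-\sum_{B\in\mathcal B}\lambda_B\,h(B|B^c),\qquad \kappa=\min_{\lambda\in\Lambda}i_\lambda .$$
By linear programming duality, $h(\mathcal M)-\kappa$ is the least $R(\mathcal M)$ subject to $R(B)\ge h(B|B^c)$ for $B\in\mathcal B$. These are the data exchange constraints for the realized data. The capacity of an IID source is $C=\min_\lambda\mathbb E\,i_\lambda$ [3].

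When $A=\mathcal M$, a partition $\pi$ with $|\pi|\ge2$ gives a member of $\Lambda$ by putting weight $1/(|\pi|-1)$ on the complement of each part. The corresponding densities are
$$i_\pi=\frac{\sum_{T\in\pi}h(T)-h(\mathcal M)}{|\pi|-1},\qquad \kappa_0=\min_\pi i_\pi\ \ge\kappa .$$

**A one-pass protocol.** Each party in turn reveals just enough about its observation to bring the eavesdropper's uncertainty about it down to the desired key length. This local rule succeeds essentially whenever $\kappa_0$ exceeds that length.

**Result 1 (Rough single-shot lower bound).** If $A=\mathcal M$, then $S_\varepsilon\gtrsim\sup\{t:\mathbb P(\kappa_0<t)\le\varepsilon\}$.

**A converse bound.** We obtain one rate vector from the protocol and test it against all fractional partitions at once.

**Result 2 (Rough single-shot upper bound).** For every $A$, $S_\varepsilon\lesssim\sup\{t:\mathbb P(\kappa<t)\le\varepsilon\}$.

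Since $\kappa\le\kappa_0$, the bounds match when $A=\mathcal M$. The precise forms change $\varepsilon$ by an arbitrary $\eta>0$ and the length by $O(m^2+m\log(1/\eta))$ bits.

**Asymptotic optimality.** Let $\Phi$ be the standard normal distribution function.

**Result 3 (General sources).** If $A=\mathcal M$, the capacity of any sequence of sources is the limit inferior in probability of $\kappa_0/n$.

**Result 4 (IID sources).** If $A=\mathcal M$, then $S_\varepsilon(n)=nC+r_\varepsilon\sqrt n+O(\log n)$, where $r_\varepsilon$ is a quantile of a minimum of jointly Gaussian variables.

**Result 5 (Helpers and channels).** The strong converse holds for every channel and every $A$. For regular models, which include almost every source,
$$S_\varepsilon(n)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n),$$
where $V$ is the variance of $i_\lambda$ at an optimal $\lambda$ specified in Section VII.

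## IV. A single-shot key agreement protocol

We repeatedly use the following form of Markov's inequality. For any random variable $Y$ and function $q\ge0$,
$$\mathbb P\big(q(Y)>2^\tau P_Y(Y)\big)\le2^{-\tau}\sum_yq(y).\tag{1}$$

### A. The protocol

Let $A=\mathcal M$. Fix integers $k\ge0$ and $\tau\ge1$, and set
$$\gamma=m+\tau,\qquad \ell=k+(3m+7)\gamma,\qquad b=3m\gamma+\tau .$$
The length of a variable-length hash would leak information, so each party sends a list instead.

> **Protocol 1.**
>
> 1. For $j=1,\dots,m$, everyone computes, for each letter $y$ of party $j$,
> $$g_j(y)=\sum_{x:\,x_j=y}P(x)\prod_{i<j}w_i(x_i),\qquad p_j(y)=\min\{1,2^\ell g_j(y)\}.$$
> Party $j$ broadcasts a set $L_j$ that contains $X_j$ and contains each other $y$ independently with probability $p_j(y)$. Put $w_j(y)=\mathbf 1\{y\in L_j\}/p_j(y)$, with $w_j(y)=0$ if $p_j(y)=0$.
> 2. Party $m$ also sends a uniformly random function into $\{0,1\}^b$ and its value at $X_m$.
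> 3. Party $i$ estimates $X_m$ by a letter $y$ that has this hash value and satisfies $\mathbb P(X_m=y\mid X_i,L_1,\dots,L_m)\ge2^{-3m\gamma}$. If there is none, it guesses.
> 4. Each party applies to its estimate an independent uniformly random function into $\{0,1\}^k$, also sent by party $m$.

**Theorem 1.** Protocol 1 produces an $\varepsilon$-SK of length $k$ with
$$\varepsilon\le\mathbb P\big(\kappa_0<k+(3m+7)(m+\tau)\big)+4^{m+1}2^{-\tau}.$$

### B. Key extraction

We need a form of the leftover hash lemma [19] that charges a single bad event once for both agreement and secrecy. It holds for every $A$.

**Lemma 2.** Suppose that after communication $F$ the parties in $A$ hold estimates of a random variable $Y$. Let $\mathcal E$ be the event that all estimates are correct and $h(Y|F)\ge k+2\tau$. Applying a public uniformly random function into $\{0,1\}^k$ gives a $(\mathbb P(\mathcal E^c)+2^{-\tau})$-SK.

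*Proof.* Let $\nu(y,f)=\mathbb P(\mathcal E,Y=y,F=f)$, which is at most $2^{-k-2\tau}P_F(f)$. Let $\psi$ be the random function. Total variation distance is the sum of the positive parts of the differences, and $\sum_y\nu(y,f)\le P_F(f)$. The distance in Definition 1 is therefore at most
$$\mathbb P(\mathcal E^c)+\sum_f\sum_{z\in\{0,1\}^k}\mathbb E_\psi\Big|\sum_y\nu(y,f)\big(\mathbf 1\{\psi(y)=z\}-2^{-k}\big)\Big|.$$
The sum over $y$ has mean zero and variance at most $2^{-k}\sum_y\nu(y,f)^2\le2^{-2k-2\tau}P_F(f)^2$. So the double sum is at most $2^{-\tau}$. ∎

### C. Proof of Theorem 1

Let $L^j=(L_1,\dots,L_j)$. Let $\mu$ be the law of the lists when, at step $j$, *every* letter $y$ is included independently with probability $p_j(y)$. By induction on $j$, we have $p_j(X_j)>0$ almost surely, and the pmf of $(X,L^j)$ is
$$P(x)\,\mu(L^j)\prod_{i\le j}w_i(x_i).\tag{2}$$
Put $\rho_j=-\log g_j(X_j)$ and $R_j=\log w_j(X_j)=\max\{0,\rho_j-\ell\}$. The number $R_j$ plays the role of a hash length. For $0\le j\le m$ and $T\subseteq\mathcal M$, define
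$$r_j(T)=h(T)-\sum_{i\in T,\,i\le j}R_i,\qquad Z_j(T)=\sum_{x:\,x_T=X_T}P(x)\prod_{i\le j}w_i(x_i).$$
By (2), the realized value of $(X_T,L^j)$ has probability $\mu(L^j)Z_j(T)$. Also $g_j(X_j)=Z_{j-1}(\{j\})$.

The next lemma shows that this locally computable number reveals a minimum over all sets containing $j$.

**Lemma 3.** Outside an event of probability at most $3\cdot4^m2^{-\tau}$, for all $j,T,T'$,
$$\Big|-\log Z_j(T)-\min_{D\supseteq T}r_j(D)\Big|\le\gamma,\tag{3}$$
$$h(T\cup T')+h(T\cap T')\le h(T)+h(T')+\tau.\tag{4}$$

*Proof.* Fix $j$ and $D$. Under $\mu$, each $w_i(y)$ has conditional mean at most 1 given $L^{i-1}$. Hence $P_D(x_D)\mu(L^j)\prod_{i\in D,i\le j}w_i(x_i)$ sums to at most 1 over $(x_D,L^j)$. By (1), $Z_j(D)\ge2^{-\tau-r_j(D)}$ except with probability $2^{-\tau}$. Since $Z_j(T)\ge Z_j(D)$ for $D\supseteq T$, this gives one side of (3).

For the other side, split the sum $Z_j(T)$ according to the set $D=\{i:x_i=X_i\}$, which contains $T$. The part belonging to $D$ is
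$$2^{h(D)-r_j(D)}\sum_{x:\,\{i:x_i=X_i\}=D}P(x)\prod_{i\notin D,\,i\le j}w_i(x_i).$$
For $x_i\ne X_i$ we have $\mathbb E[w_i(x_i)\mid X,L^{i-1}]\le1$. So the displayed sum has conditional mean at most $2^{-h(D)}$ given $X$. By Markov's inequality, the part is at most $2^{\tau-r_j(D)}$ except with probability $2^{-\tau}$. There are at most $2^m$ parts, and (3) follows.

Inequality (4) is (1) applied to $X_{T\cup T'}$ with $q=P_TP_{T'}/P_{T\cap T'}$. We have excluded at most $2(m+1)2^m+4^m\le3\cdot4^m$ events. ∎

**Lemma 4.** If (3) and (4) hold and $\kappa_0\ge\ell$, then
$$r_m(T)\ge\ell-\gamma\quad\text{for all }T\ne\emptyset,\qquad r_m(\mathcal M)\le\ell+(3m-2)\gamma .$$

*Proof.* The function $h$ is nondecreasing on sets. The partition $\{T,T^c\}$ therefore gives $h(T)\ge\kappa_0\ge\ell$ for nonempty proper $T$, and hence also for $T=\mathcal M$. This proves the first claim if $R_j=0$ for all $j\in T$. Otherwise, let $j$ be the last member of $T$ with $R_j>0$. By (3),
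$$r_m(T)=r_{j-1}(T)-R_j\ge\rho_j-\gamma-(\rho_j-\ell)=\ell-\gamma .$$

For the second claim, put $e(T)=r_m(T)-\ell$. By (3), each $j$ belongs to a set $T_j$ with $r_{j-1}(T_j)\le\rho_j+\gamma$. Since $R_j\ge\rho_j-\ell$, we get $e(T_j)\le\gamma$. If $T$ and $T'$ intersect, then (4) and the first claim give
$$e(T\cup T')\le e(T)+e(T')-e(T\cap T')+\tau\le e(T)+e(T')+2\gamma .$$
Start with $T_1,\dots,T_m$ and repeatedly replace two intersecting sets by their union. After at most $m-1$ steps we reach a partition $\pi$ of $\mathcal M$ with $\sum_{T\in\pi}e(T)\le(3m-2)\gamma$. If $|\pi|=1$ we are done. Otherwise
$$\sum_{T\in\pi}e(T)-e(\mathcal M)=(|\pi|-1)(i_\pi-\ell)\ge0,$$
and the claim follows again. ∎

We now complete the proof of the theorem. On the event of Lemma 4, we have
$$Z_m(\mathcal M)=2^{-r_m(\mathcal M)}\ge2^{-\ell-(3m-2)\gamma},\qquad Z_m(\{i\})\le2^{2\gamma-\ell},\qquad Z_m(\emptyset)\ge2^{-\gamma},$$
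where the last bound uses (3) and $r_m(\emptyset)=0$.

The posterior probability of $X$ given $(X_i,L^m)$ is $Z_m(\mathcal M)/Z_m(\{i\})\ge2^{-3m\gamma}$. So $X_m$ passes the posterior test in Step 3. At most $2^{3m\gamma}$ letters pass it for each party. The probability that some wrong letter also has the right hash is thus at most $m2^{-\tau}$.

On the same event, $h(X_m|L^m)=\log\big(Z_m(\emptyset)/Z_m(\{m\})\big)\ge\ell-3\gamma$. Apply (1) to the hash value, conditionally on the lists and the hash function, with $q$ uniform. It shows that Step 2 lowers this density by at most $b+\tau$, except with probability $2^{-\tau}$. Finally, $\ell-3\gamma-b-\tau\ge k+2\tau$. Lemma 2 now gives error at most
$$\mathbb P(\kappa_0<\ell)+(3\cdot4^m+m+2)2^{-\tau},$$
and $m+2\le4^m$. ∎

## V. Converse bound

**Theorem 5.** For every $A$ and $\tau>0$, an $\varepsilon$-SK of length $k$ in the source model satisfies
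$$\varepsilon\ge\mathbb P\big(\kappa<k-(m+1)\tau\big)-2^m2^{-\tau}.$$

The proof divides all the randomness other than the key among the parties, and shows that their shares satisfy the data exchange constraints.

### A. From a secret key to data exchange rates

Write $K=K_1$, $Y_j=(X_j,U_j)$ and $Y=(Y_1,\dots,Y_m)$. *Agreement* is the event that $K_i=K$ for all $i\in A$.

**Lemma 6.** With probability at least $1-\varepsilon-2^{-\tau}$, agreement holds and $h(K|F)\ge k-\tau$.

*Proof.* For each $f$, at most $2^{k-\tau}$ keys $z$ have $P_{K|F}(z|f)>2^{\tau-k}$. The event in question is thus a set of values of $(K_A,F)$ with probability at least $1-2^{-\tau}$ under $P_{\rm unif}\times P_F$. Apply Definition 1. ∎

Define the share of party $j$ as
$$R_j=\sum_{t:\ j\text{ sends }F_t}h(F_t|F^{t-1})+h(Y_j|Y_1,\dots,Y_{j-1},K,F).$$
Since $(K,F)$ is a function of $Y$, the chain rule gives
$$R(\mathcal M)=h(Y)-h(K|F).\tag{5}$$

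**Lemma 7.** For each $B\in\mathcal B$, outside an event of probability at most $2^{-\tau}$, agreement implies $R(B)\ge h(Y_B|Y_{B^c})-\tau$.

*Proof.* Pick $i\in A\setminus B$, and generate $\tilde Y$ as follows.

1. Draw $\tilde Y_{B^c}$ from its true marginal.
2. Generate a transcript $\tilde F$. The parties outside $B$ follow the protocol, and each message of a party in $B$ is drawn from $P_{F_t|F^{t-1}}$.
3. Let $\tilde K$ be the key that party $i$ computes.
4. For $j\in B$ in increasing order, draw $\tilde Y_j$ from the true conditional pmf of $Y_j$ given $(Y_1,\dots,Y_{j-1},K,F)$, evaluated at the simulated values.

Undefined conditional pmfs are chosen arbitrarily. Let $q$ be the pmf of $\tilde Y$. If $y$ has positive probability and leads to agreement, then
$$q(y)\ge\mathbb P\big(\tilde Y=y,\ \tilde F=F(y)\big)=P_{Y_{B^c}}(y_{B^c})\,2^{-R(B)},$$
with $R(B)$ evaluated at $y$. Now apply (1). ∎

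### B. Proof of Theorem 5

The conclusions of Lemmas 6 and 7 all hold with probability at least $1-\varepsilon-2^m2^{-\tau}$. Every $\lambda\in\Lambda$ satisfies $R(\mathcal M)=\sum_B\lambda_BR(B)$ and $\sum_B\lambda_B\le m$. On this event, (5) gives for all $\lambda$ simultaneously
$$k-\tau\le h(K|F)\le h(Y)-\sum_B\lambda_Bh(Y_B|Y_{B^c})+m\tau=i_\lambda+m\tau .$$
The coins cancel in the last step because they are independent and $\sum_{B\ni j}\lambda_B=1$. ∎

### C. Converse bound for channels

An input pmf $Q$ defines a source $P^Q(x)=Q(s)W(x|s)$, where $s$ is read from $x_m$. Let $\Gamma_T(x)$ be the marginal $W_T(x_T|s)$ if $m\in T$, and the marginal $P^Q_T(x_T)$ otherwise. Put
$$J_{\lambda,Q}(x)=-\log W(x|s)-\sum_{B:\lambda_B>0}\lambda_B\log\frac{\Gamma_{B^c}(x)}{W(x|s)}\in(-\infty,\infty].$$
Because $\sum_{B\ni m}\lambda_B=1$, this equals the density $i_\lambda$ of $P^Q$ whenever $Q(s)>0$.

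**Lemma 8.** Fix $\lambda$, $Q$ and any protocol in the channel model. Outside an event of probability at most $2^m2^{-\tau}$, agreement implies
$$h(K|F)\le\sum_{t=1}^nJ_{\lambda,Q}(X(t))+m\tau .$$

*Proof.* Let $Y_j$ consist of $U_j$ and all $n$ observations of party $j$. Then (5) still holds, and $h(Y)=h(U_{\mathcal M})-\sum_t\log W(X(t)|s_t)$.

In the simulation of Lemma 7, first draw $U_{B^c}$. Then draw the observations of $B^c$ from $\Gamma_{B^c}$, one channel use at a time, interleaved with the messages. If $m\notin B$, party $m$ chooses the inputs according to the protocol. If $m\in B$, no input is needed. The same argument gives
$$R(B)\ge h(U_B)+\sum_t\log\frac{\Gamma_{B^c}(X(t))}{W(X(t)|s_t)}-\tau .$$
Multiply by $\lambda_B$, sum over $B$ and use (5). ∎

## VI. General sources

Let $A=\mathcal M$, and consider any sequence of $m$-party sources, with densities $\kappa_0^{(n)}$. The alphabets may grow arbitrarily fast. The capacity is the supremum of $\liminf_nS_{\varepsilon_n}/n$ over sequences $\varepsilon_n\to0$.

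**Theorem 9.** The capacity equals $\sup\{R:\mathbb P(\kappa_0^{(n)}<nR)\to0\}$.

*Proof.* Take $\tau=\lceil\log n\rceil$ and $\delta>0$. If $\mathbb P(\kappa_0^{(n)}<nR)\to0$, Theorem 1 gives keys of length at least $n(R-\delta)$ with vanishing error. Conversely, suppose keys of length at least $nR$ have vanishing error. Then Theorem 5 and $\kappa\le\kappa_0$ give $\mathbb P(\kappa_0^{(n)}<n(R-\delta))\to0$. ∎

*Remark.* Suppose side information is revealed to all parties and to the eavesdropper, as in the private key model of [3]. Then Theorems 1 and 5 hold with all densities conditioned on it. Their constants do not depend on the source, so we may apply them to each value of the side information and average.

## VII. Strong converse and second-order asymptotics

Throughout, $0<\varepsilon<1$ is fixed.

### A. IID sources without helpers

Let $C=\min_\pi\mathbb E\,i_\pi$, and let $\Pi^*$ be the set of minimizers. Let $(G_\pi)_{\pi\in\Pi^*}$ be centered Gaussian with the covariance of the single-letter densities $(i_\pi)_{\pi\in\Pi^*}$. This covariance may be singular. Put
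$$\Psi(r)=\mathbb P\Big(\min_{\pi\in\Pi^*}G_\pi\ge r\Big),\qquad r_\varepsilon=\max\{r:\Psi(r)\ge1-\varepsilon\}.$$

**Theorem 10.** For $A=\mathcal M$ and every IID source,
$$S_\varepsilon(n)=nC+r_\varepsilon\sqrt n+O(\log n).$$

*Proof.* Each $n$-letter density $i_\pi$ is a sum of bounded IID terms. For $\pi\notin\Pi^*$ it exceeds $nC$ by order $n$, except with exponentially small probability.

For sums of IID vectors with finite third moments, the Gaussian approximation has error $O(n^{-1/2})$ uniformly over convex sets [20]. Applied within the range of the covariance matrix, this gives
$$\mathbb P(\kappa_0\ge nC+r\sqrt n)=\Psi(r)+O(n^{-1/2})$$
uniformly for bounded $r$. Theorems 1 and 5 with $\tau=\lceil\log n\rceil$ now give, for a constant $c$,
$$\sqrt n\,r_{\varepsilon-c/\sqrt n}-O(\log n)\le S_\varepsilon(n)-nC\le\sqrt n\,r_{\varepsilon+c/\sqrt n}+O(\log n).$$
Gaussian measures are log-concave, so $\log\Psi$ is concave. Hence $r_\varepsilon$ is a finite concave function of $\log(1-\varepsilon)$ on $(-\infty,0)$. It is therefore locally Lipschitz in $\varepsilon$, which completes the proof. ∎

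**Example 1.** Let $X_1$ be a fair bit, and let $X_j=X_1\oplus N_j$ for $j=2,3$. The $N_j$ are Bernoulli$(p)$ with $0<p<1/2$, and $X_1,N_2,N_3$ are independent. The optimal partitions have densities $1-h(N_2)$, $1-h(N_3)$ and their average. With $v=\operatorname{Var}h(N_2)$,
$$r_\varepsilon=\sqrt v\,\Phi^{-1}\big(1-\sqrt{1-\varepsilon}\big).$$
This is strictly below the $\varepsilon$-quantile of every individual $G_\pi$.

### B. Helpers and channels

Let $f_\lambda(Q)$ be the mean of $i_\lambda$ under $P^Q$. It is a linear function of $Q$ plus $\sum_{B\ni m}\lambda_BH_Q(X_{B^c})$. It is thus concave in $Q$ and affine in $\lambda$, and has a saddle point $(Q^*,\lambda^*)$ with value
$$C=\max_Q\min_\lambda f_\lambda(Q).$$
Every rate below $C$ is achievable by *source emulation*, that is, with IID inputs [3], [4].

Write $J=J_{\lambda^*,Q^*}$. The derivative of $f_{\lambda^*}$ at $Q^*$ toward the point mass at $s$ is $\mathbb E[J|s]-C$. Therefore
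$$\mathbb E[J|s]\le C\ \text{ for all }s,\quad\text{with equality if }Q^*(s)>0.\tag{6}$$
In particular, $J$ is finite at every possible output. Let $V$ be its variance under $P^{Q^*}$. By (6), $V=\sum_sQ^*(s)\operatorname{Var}(J|s)$.

**Theorem 11 (Strong converse).** For every channel and every $A$, $S_\varepsilon(n)\le nC+O(\sqrt n)$. Hence $S_\varepsilon(n)/n\to C$.

*Proof.* By (6), $\sum_tJ(X(t))\le nC+M_n$, where
$$M_n=\sum_{t\le n}\big(J(X(t))-\mathbb E[J|s_t]\big)$$
is a martingale with bounded increments. Apply Lemmas 6 and 8 with a large constant $\tau$, and then Chebyshev's inequality. ∎

To state the second-order result, define the slack of the data exchange constraints,
$$\phi_B(R,Q)=R(B)-H_Q(X_B|X_{B^c}).$$
Let $R^*$ minimize $R(\mathcal M)$ subject to $\phi_B(R,Q^*)\ge0$ for $B\in\mathcal B$. Call $B\in\mathcal B$ *tight* if $\phi_B(R^*,Q^*)=0$. By complementary slackness, $\lambda^*$ is supported on tight sets.

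**Definition 2.** The model is *regular* if $Q^*,\lambda^*,R^*$ can be chosen so that:

1. the gradients at $(R^*,Q^*)$ of the $\phi_B$ with $B$ tight are linearly independent, where $Q$ varies over pmfs with the same support as $Q^*$;
2. $Q^*$ is the only maximizer of $f_{\lambda^*}$.

**Theorem 12.** For every regular model,
$$S_\varepsilon(n)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).$$

The proof is in the Appendix.

**Proposition 13.** A source with a unique optimal $\lambda$ is regular. For any $A$ and any alphabets of size at least 2, this holds for Lebesgue-almost every pmf.

*Proof.* A unique optimum is a vertex of $\Lambda$, so the indicator vectors of the sets in its support are linearly independent. These vectors are the gradients of the $\phi_B$. A solvable linear program has an optimal primal-dual pair in which a constraint is tight exactly when its multiplier is positive [21]. So $R^*$ can be chosen with no other tight sets. Condition 2 is vacuous for a source.

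If the optimum is not unique, then $\sum_B(\lambda_B-\lambda'_B)H(X_B|X_{B^c})=0$ for two distinct vertices $\lambda,\lambda'$. This function of the pmf is continuous on the simplex and real analytic in its interior. To see that it is not identically zero, take a maximal $T$ with $\lambda_T\ne\lambda'_T$. Give the parties in $T$ one common fair bit and the others constants. The function then equals $\lambda_T-\lambda'_T$. Its zero set is therefore null, and there are finitely many pairs of vertices. ∎

**Example 2 (Source emulation is suboptimal).** Let $m=3$ and $A=\mathcal M$, and let all parties see the input $s\in\{0,1\}$.

- If $s=0$, all three receive a common fair bit. Parties 1 and 2 also receive a common independent symbol, which has four values of probability $1/8$ and sixteen of probability $1/32$.
- If $s=1$, each of the pairs $\{1,3\}$ and $\{2,3\}$ shares two fresh fair bits.

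Let $q=Q(1)$, let $\pi$ be the partition into singletons, and let $\pi'=\{\{1,2\},\{3\}\}$. With $H_2$ the binary entropy, $f_\pi=H_2(q)+3-q$ and $f_{\pi'}=H_2(q)+1+3q$. The mixture $\lambda^*=\frac34\pi+\frac14\pi'$ has $f_{\lambda^*}=H_2(q)+\frac52$. At $q=\frac12$, the joint entropy is $\frac{11}2$ and $R^*=(1,1,0)$ is feasible. So we have a saddle point, with $C=\frac72$.

The tight sets are $\{3\},\{1,2\},\{1,3\},\{2,3\}$. Their gradients in $(R,q)$ are $(0,0,1,0)$, $(1,1,0,4)$, $(1,0,1,-2)$ and $(0,1,1,-2)$. These are independent, so Theorem 12 applies, with $V=9/128$.

Now use IID inputs with any bias $q_n$. Avoiding a first-order loss requires $q_n\to\frac12$. The $n$-letter densities of the resulting source satisfy
$$\kappa\le\min\{i_\pi,i_{\pi'}\}\le i_{\lambda^*}-\tfrac14|i_\pi-i_{\pi'}|,\qquad \mathbb E\,i_{\lambda^*}\le nC.$$
At $q=\frac12$, the single-letter $i_{\lambda^*}$ has positive variance and the same conditional mean for both inputs, whereas $i_\pi-i_{\pi'}$ has conditional means $\pm2$. The two centered and normalized sums thus have a nonsingular Gaussian limit. Whatever the mean of $i_\pi-i_{\pi'}$, Theorem 5 then forces a loss of order $\sqrt n$ relative to Theorem 12.

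## VIII. Discussion

Without helpers, the longest key is governed by the single random variable $\kappa_0$, and one pass of messages attains it. With helpers or a channel input, our protocol is different: one party first learns most of the data, and the rest of the block is used to correct the fluctuations it finds.

Some cases are not settled here. With helpers, we have no single-shot protocol matching Theorem 5, and we do not determine the second-order term for nonregular sources, which form a null set. For nonregular channels we prove only Theorem 11. Side information known to the eavesdropper alone is not treated.

## Appendix

### A. Achievability proof of Theorem 12

**Preliminaries.** Each party appends a private fair bit to every observation. This adds 1 to each $R^*_j$ and changes neither $i_\lambda$ nor the slacks. Since singletons belong to $\mathcal B$, we may thus assume $R_j^*\ge1$.

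The tight sets that omit party 1 form a chain. Indeed, suppose $B$ and $B'$ are two incomparable ones. With $\phi_\emptyset=0$,
$$\phi_B+\phi_{B'}-\phi_{B\cup B'}-\phi_{B\cap B'}=I_Q\big(X_{B\setminus B'};X_{B'\setminus B}\mid X_{(B\cup B')^c}\big)\ge0 .$$
At $(R^*,Q^*)$ the left side is at most zero. So $B\cup B'$ is tight, $B\cap B'$ is tight or empty, and the right side attains its minimum at $Q^*$. Its gradient then vanishes, contradicting linear independence.

Write the chain as $B_1\supsetneq\dots\supsetneq B_p$. Set $B_0=\mathcal M\setminus\{1\}$, $B_{p+1}=\emptyset$ and $D_u=B_u\setminus B_{u+1}$ for $0\le u\le p$.

By the implicit function theorem, each small vector $y$ indexed by the tight sets has a pair $(R[y],Q[y])$ within $O(|y|)$ of $(R^*,Q^*)$ such that $\phi_B=y_B$ for all tight $B$. The other slacks stay above a positive constant. Since $Q^*$ maximizes $f_{\lambda^*}$, which is smooth on pmfs with the support of $Q^*$,
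$$f_{\lambda^*}(Q[y])=C-O(|y|^2).\tag{7}$$

Split the channel uses into a main block of length $n_1=n-n_2$ and a reserve of length $n_2=\lceil n^{0.8}\rceil$. Put
$$\Delta=n^{0.52},\qquad\Delta'=n^{0.55},\qquad\tau=n^{0.1}.$$
Let $h'$ and $h''$ denote the densities of the two blocks under the IID laws chosen below. By Chebyshev's inequality, with probability $1-o(1)$ all $h'(T)$ are within $n^{0.51}$ of their means, and all $h''(T)$ are within $n^{0.41}$ of their means under the chosen law. We work on this event.

Hashes are prefixes of independent uniform strings of length $O(n)$, assigned to all possible arguments by public random tables. The two phases use independent tables.

**Phase 1: party 1 learns the main block.** For tight $B$, let $y_B=-|B|\Delta/n_1$ if $1\notin B$, and $y_B=-|B|\Delta'/n_1$ if $1\in B$. The main block uses IID inputs from $Q[y]$. Party $j$ sends $a_j=\lceil n_1R_j[y]\rceil$ hash bits of its main-block data.

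Define the deficit $d(B)=h'(B|B^c)-a(B)$, with $d(\emptyset)=0$. Initially, $d(B)=-n_1y_B+O(n^{0.51})$ for tight $B$. For the other $B\in\mathcal B$, we have $d(B)\le-cn$ for a constant $c>0$.

Party 1 decodes $D_0,\dots,D_p$ in order, skipping $D_0$ if it is empty. At stage $u$, a candidate for the data of $D_u$ is *plausible* if, together with the data already known, it satisfies
$$h'(T\mid B_{u+1}^c\setminus T)-a(T)\le-\tau\quad\text{for all nonempty }T\subseteq D_u.\tag{8}$$
Until party 1 acknowledges a plausible candidate that matches the hashes, a fixed member $j$ of $D_u$ sends one more hash bit and increments $a_j$. After $n$ extra bits the stage ends with an arbitrary guess.

Fix the length vector $a$, and suppose the earlier data are correct. At most $2^{a(T)-\tau}$ plausible candidates differ from the truth exactly on $T$. Each matches the hashes with probability $2^{-a(T)}$. A union bound over $u$, $T$ and the polynomially many vectors $a$ shows that a wrong candidate is accepted with probability $o(1)$.

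For the true data, the left side of (8) equals $d(T\cup B_{u+1})-d(B_{u+1})$. It is negative of order $n$ unless $T\cup B_{u+1}$ is tight. By the chain property, that happens only for $T=D_u$ with $u\ge1$. In that case it starts at $|D_u|\Delta(1+o(1))$. The stage therefore stops after $O(\Delta)$ bits, with this quantity in $(-\tau-1,-\tau]$.

At the end of Phase 1,
$$\begin{aligned}
-m(\tau+1)\le d(B)&\le0&&\text{if }B\text{ is tight and }1\notin B,\\
d(B)&=|B|\Delta'+O(\Delta)&&\text{if }B\text{ is tight and }1\in B,\\
d(B)&\le-cn&&\text{for all other }B\in\mathcal B.
\end{aligned}$$
Since $\Delta=o(\Delta')$, these imply
$$d(T)\le d(B)+m(\tau+1)\quad\text{whenever }B\text{ is tight and }T\subseteq B.\tag{9}$$

**Phase 2: the reserve absorbs the deficits.** Party 1 announces $\lceil d(B)\rceil$ for each tight $B$, replacing any value of magnitude above $2m\Delta'$ by zero. Put
$$y'_B=\frac{\lceil d(B)\rceil+n^{0.45}}{n_2}=O(n^{-0.25}).$$
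The reserve uses IID inputs from $Q[y']$. Party $j$ then sends $b_j=\lceil n_2R_j[y']\rceil$ hash bits of its data from *both* blocks. For tight $B$,
$$b(B)-h''(B|B^c)=d(B)+n^{0.45}(1+o(1)).\tag{10}$$
For the other $B\in\mathcal B$, the left side is positive of order $n_2$, while every deficit is at most $O(\Delta')$. Together with (9), this shows that the true data satisfy
$$h'(T|T^c)+h''(B|B^c)\le a(T)+b(B)-\tau\quad\text{for all }B\in\mathcal B,\ T\subseteq B.\tag{11}$$

Each $i\in A$ outputs a candidate for all the data that agrees with its own observation, matches all hashes and satisfies (11).

Consider a wrong candidate. Let $T$ be the set of parties whose main-block data it gets wrong, and $B$ the set of parties for which it gets any data wrong. Then $T\subseteq B$, and $B\in\mathcal B$ because $i\notin B$. By (11) there are at most $2^{a(T)+b(B)-\tau}$ such candidates. Each matches the hashes with probability $2^{-a(T)-b(B)}$.

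This calculation requires the lengths and the data to be independent of the tables. To arrange that, generate in advance an independent reserve for each possible announcement. Then take a union bound over the polynomially many announcements and vectors $a$. All parties in $A$ thus recover all the data with probability $1-o(1)$.

**Secrecy.** Let $\mathbf X$ denote all the data. Given the tables, its probability is $2^{-h'(\mathcal M)-h''(\mathcal M)}$, and the remaining transcript $F'$ is a function of it. Moreover, $F'$ is determined by the final $a$, the announcement and the $a(\mathcal M)+b(\mathcal M)$ hash bits. So $2^{-a(\mathcal M)-b(\mathcal M)}$, summed over the values of $F'$, is polynomially bounded. By (1), with probability $1-o(1)$,
$$h(\mathbf X|F)\ge h'(\mathcal M)+h''(\mathcal M)-a(\mathcal M)-b(\mathcal M)-\tau .$$
Since $\lambda^*$ is supported on tight sets, (10) gives
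$$a(\mathcal M)+b(\mathcal M)=\sum_B\lambda^*_B\big(h'(B|B^c)+h''(B|B^c)\big)+O(n^{0.45}).$$
Hence $h(\mathbf X|F)\ge i'_{\lambda^*}+i''_{\lambda^*}-O(n^{0.45})$, where the two densities belong to the two blocks.

By (7), $i''_{\lambda^*}=n_2C+O(n^{0.41})$ on our event. Unconditionally, $i'_{\lambda^*}$ is a sum of $n_1$ uniformly bounded IID terms with mean $C-O(n^{-0.9})$ and variance $V+o(1)$. The central limit theorem and Lemma 2 now give an $\varepsilon$-SK of length
$$\big\lfloor nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)-\delta\sqrt n\big\rfloor$$
for every $\delta>0$ and all large $n$. ∎

### B. Converse proof of Theorem 12

Suppose $\varepsilon$-SKs of length at least $nC+r\sqrt n$ exist for infinitely many $n$. Let $\hat Q$ be the empirical distribution of the inputs. Take $\tau=(\log n)^2$. Apply Lemma 6, and apply Lemma 8 with $\lambda^*$ to $Q^*$ and to each of the polynomially many possible values of $\hat Q$. With probability at least $1-\varepsilon-o(1)$,
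$$M_n\ge r\sqrt n-o(\sqrt n)\quad\text{and}\quad\sum_tJ_{\lambda^*,\hat Q}(X(t))\ge nC-o(n).\tag{12}$$

The number of occurrences of each output $x$ differs from $nP^{\hat Q}(x)$ by a martingale with bounded increments. Also, $|J_{\lambda^*,\hat Q}|=O(\log n)$ on the support of $P^{\hat Q}$, which contains every $X(t)$. The sum in (12) is therefore $nf_{\lambda^*}(\hat Q)+o(n)$ in probability.

Since $Q^*$ is the only maximizer of the continuous function $f_{\lambda^*}$, we may add to (12) the condition $\hat Q=Q^*+o(1)$, losing only probability $o(1)$. The predictable variance of $M$ then satisfies
$$\langle M\rangle_n=n\sum_s\hat Q(s)\operatorname{Var}(J|s)=n(V+o(1)).\tag{13}$$

Suppose $V>0$. Continue the martingale beyond time $n$ using a fixed input with positive conditional variance. Let $\sigma$ be the first time at which $\langle M\rangle\ge nV$. A martingale with bounded increments, stopped when its predictable variance first reaches $v$ and divided by $\sqrt v$, is asymptotically standard normal as $v\to\infty$ [22, Sec. 35]. This applies to $M_\sigma/\sqrt{nV}$.

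Now apply Kolmogorov's maximal inequality between the times at which $\langle M\rangle$ passes $n(V-\delta)$ and $n(V+\delta)$, and let $\delta\to0$. It shows that $M_n-M_\sigma=o(\sqrt n)$ in probability on the event (13). Thus (12) gives $1-\varepsilon\le1-\Phi(r/\sqrt V)$, that is, $r\le\sqrt V\,\Phi^{-1}(\varepsilon)$.

If $V=0$, the same maximal inequality gives $M_n=o(\sqrt n)$ in probability on (13), and so $r\le0$. ∎
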